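\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Pf}{\operatorname{Pf}}

\title[Rellich-type estimates on Carnot groups]{Sharp Rellich-type asymptotics for eigenfunctions of sub-Laplacians on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LL$ be a sub-Laplacian on a Carnot group $G$ of arbitrary step, and let $\la>0$. We prove that every nontrivial solution of $\LL u=\la u$ outside a ball satisfies
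\[
\int_{R<|g|<2R}|u(g)|^2\,dg\ \geq\ C R^{\sigma}
\]
for all large $R$. The integer $\sigma\geq1$ is the index of the lowest layer of the Lie algebra that occurs in a bi-invariant differential operator. We show that this exponent is optimal on every Carnot group. No symmetry, boundary condition or a priori bound is imposed on $u$.

It follows that sub-Laplacians in exterior domains have no positive eigenvalues. On an H-type group with centre of dimension $m$ one has $\sigma=2$, and nontrivial solutions in $L^p$, $p<\infty$, exist exactly when $p>2m/(m-1)$. In particular, on the Heisenberg group no nontrivial solution tends to zero at infinity. This answers a question of Ganguly.
\end{abstract}

\maketitle

\section{Introduction and main results}

A wave of positive energy cannot be too small at infinity. This principle underlies uniqueness in scattering theory, and it is the usual first step in excluding eigenvalues from the continuous spectrum. Its precise form in Euclidean space is due to Rellich \cite{Rel}.

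\begin{thm}[Rellich]\label{rellich}
Let $n\geq2$ and $\la>0$. If $u\neq0$ solves $\Delta u+\la u=0$ in $\{x\in\R^n:|x|>R_0\}$, then there is $C>0$ such that
\[
\int_{R<|x|<2R}|u|^2\,dx\geq CR
\]
for all large $R$.
\end{thm}

The theorem was carried over to Schr\"odinger operators by Kato \cite{Kato}, Agmon \cite{A} and Simon \cite{S}. For general operators with constant coefficients, see Tr\`eves \cite{T}, H\"ormander \cite{H2} and Agmon--H\"ormander \cite{AH}. The exact power of $R$ matters, since it determines the range of $L^p$ uniqueness.

\begin{thm}[Banerjee--Garofalo \cite{BG1}]\label{BG}
A function $u\neq 0$ as in Theorem~\ref{rellich} does not belong to $L^p$ near infinity for any $0<p\leq\frac{2n}{n-1}$. This range is sharp.
\end{thm}

Much less is known for subelliptic operators. Garofalo and Shen \cite{GS} proved $L^2$ uniqueness for the Baouendi--Grushin operators $\Delta_x+\frac14|x|^{2\alpha}\Delta_t$. For these operators, in homogeneous dimension $Q\geq3$, Banerjee and Garofalo \cite{BG2} obtained the lower bound $CR$ and $L^p$ uniqueness for $p\leq 2Q/(Q-1)$. Ganguly \cite{G} proved analogues of Theorems~\ref{rellich} and~\ref{BG} on rank one symmetric spaces, and asked whether they have analogues on the Heisenberg group and on H-type groups \cite[Section~4, question~(3)]{G}.

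In this paper we prove such analogues on all Carnot groups, and we determine the optimal power of $R$ on each of them. We first fix the setting. Further details are in Section~\ref{sec:prelim}.

Let $G$ be a Carnot group of dimension $d\geq2$ and step $\kappa$. Thus $G$ is connected and simply connected, and its Lie algebra is
\[
\gf=V_1\oplus\dots\oplus V_\kappa,\qquad [V_1,V_j]=V_{j+1},\qquad V_{\kappa+1}=0.
\]
Let $X_1,\dots,X_{d_1}$ be any basis of $V_1$, viewed as left-invariant vector fields, and put $\LL=-\sum_jX_j^2$. Let $|\cdot|$ be any homogeneous norm, for instance the Carnot--Carath\'eodory distance from the identity. We study the Helmholtz equation
\begin{equation}\label{helm}
\LL u=\la u\quad\text{in }\Omega:=\{g\in G:|g|>R_0\},\qquad \la>0,
\end{equation}
and the size of its solutions on the annuli $A_R:=\{R<|g|<2R\}$.

Write $\gf^{(j)}=V_j\oplus\dots\oplus V_\kappa$. Let $\ZZ$ be the centre of the complex enveloping algebra $\UU(\gf)$, that is, the algebra of bi-invariant differential operators on $G$. We define
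\begin{equation}\label{sigma}
\sigma:=\max\{j:\ZZ\subset\UU(\gf^{(j)})\},\qquad Q_\sigma:=\sum_{j\geq\sigma}j\dim V_j .
\end{equation}
Then $1\leq\sigma\leq\kappa$. One can compute $\sigma$ by linear algebra: it is the largest $j$ such that, for generic $\ell\in\gf^*$, the radical $\gf_\ell$ of the skew form $\ell([\cdot,\cdot])$ lies in $\gf^{(j)}$. Our main result is the following.

\begin{thm}\label{main}
Let $G$ be a Carnot group, let $u\neq0$ be a solution of \eqref{helm}, and let $2\leq p\leq\infty$. Then there are $C>0$ and $R_1>R_0$ such that
\begin{equation}\label{main-p}
\|u\|_{L^p(A_R)}\geq C\,R^{\frac\sigma2-Q_\sigma\left(\frac12-\frac1p\right)}\qquad(R>R_1).
\end{equation}
In particular,
\begin{equation}\label{main-2}
\int_{R<|g|<2R}|u(g)|^2\,dg\geq C R^{\sigma}\qquad(R>R_1).
\end{equation}
\end{thm}

So Rellich's linear bound holds on every Carnot group, and it improves whenever $\sigma>1$. Our second result says that \eqref{main-2} cannot be improved on any group.

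In step two, define skew maps $J_\mu$ on $V_1$ by $\langle J_\mu X,X'\rangle=\mu([X,X'])$ for $\mu\in V_2^*$, the $X_j$ being orthonormal. One calls $G$ a \emph{M\'etivier group} if $J_\mu$ is invertible for all $\mu\neq0$. H-type groups, and among them the Heisenberg groups $\mathbb H^n$, are of this kind.

\begin{thm}\label{sharp}
Let $\la>0$.
\begin{enumerate}[(1)]
\item On every Carnot group there is a solution $u\neq0$ of $\LL u=\la u$ on all of $G$ such that
\[
\int_{|g|<R}|u(g)|^2\,dg\leq CR^\sigma\qquad(R>0).
\]
\item On a M\'etivier group with $\dim V_2=m$ one has $\sigma=2$ and $Q_\sigma=2m$. There is a solution $u\neq0$ on $G$ with $\|u\|_{L^p(A_R)}\leq CR^{\frac{2m}p-(m-1)}$ for $R\geq1$ and $2\leq p\leq\infty$. Hence \eqref{main-p} is optimal on these groups for every such $p$.
\end{enumerate}
\end{thm}

\begin{rem}
The optimal exponent depends only on $\gf$, and not on the choice of $\LL$. Here are some values.
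\begin{enumerate}[(1)]
\item For $\R^n$ and for the Engel group, $\sigma=1$.
\item In step two, $\gf_\ell=\ker J_\mu\oplus V_2$ with $\mu=\ell|_{V_2}$. So $\sigma=2$ if some $J_\mu$ is invertible, and $\sigma=1$ otherwise. On the free step two group with $k$ generators, the optimal growth is therefore $R^2$ for even $k$ and $R$ for odd $k$.
\item The horizontal vector fields of $\mathbb H^1$, together with multiplication by the central exponential coordinate, generate a seven-dimensional algebra of step three. For this algebra $\sigma=3$.
\end{enumerate}
\end{rem}

Theorem~\ref{main} leads to the following uniqueness theorem. Put
\[
p_*:=\frac{2Q_\sigma}{Q_\sigma-\sigma}\in(2,\infty].
\]

\begin{thm}\label{unique}
Let $\mathcal D\subset G$ be a connected open set with compact complement, and let $\LL u=\la u$ in $\mathcal D$ with $\la>0$. Then $u=0$ in each of the following cases:
\begin{enumerate}[(1)]
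\item $u\in L^p(\mathcal D)$ for some finite $p$ with $0<p\leq p_*$;
\item $p_*=\infty$ and $u$ tends to zero at infinity.
\end{enumerate}
In particular, $\LL$ has no positive eigenvalue in $L^2(\mathcal D)$, whatever boundary condition is imposed.
\end{thm}

\begin{rem}\leavevmode
\begin{enumerate}[(1)]
\item \textbf{Critical exponent.} On $\R^n$ we recover $p_*=2n/(n-1)$. On M\'etivier groups $p_*=2m/(m-1)$, which is sharp by Theorem~\ref{sharp}(2). It involves only the dimension of the centre. On $\mathbb H^n$ we have $p_*=\infty$. For other groups we claim optimality in \eqref{main-p} only at $p=2$.
\item \textbf{Potentials.} Let $V$ be bounded and compactly supported. By Theorem~\ref{unique}, an $L^2$ eigenfunction of $\LL+V$ with positive eigenvalue vanishes on the unbounded component of $G\setminus\supp V$. Continuing this zero into $\supp V$ is a separate, local problem. Bahouri \cite{Ba} showed that unique continuation can fail for sums of squares with smooth potentials.
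\end{enumerate}
\end{rem}

We now compare these results with earlier work. On an H-type group, $-\LL$ acts as the Baouendi--Grushin operator with $\alpha=1$ on functions that are radial in the first layer. For these functions \cite{BG2} gives the bound $CR$ and the range $p\leq2Q/(Q-1)$. We remove the symmetry, and replace the bound and the range by the sharp ones. The proofs in \cite{GS,BG2} rest on an identity that expresses the generator of dilations through the horizontal gradient. That identity fails for general functions already on $\mathbb H^1$. Commutator and multiplier methods have also given resolvent estimates and absence of eigenvalues for classes of perturbations of $\LL$; see M\u antoiu \cite{Ma} and Fanelli--Mizutani--Roncal--Schiavone \cite{FMRS1,FMRS2}. Those results concern operators on the whole group, with global conditions on the potential. The special role of the centre is familiar from the restriction theorems of M\"uller \cite{Mu} and Casarino--Ciatti \cite{CC}.

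The proof of Theorem~\ref{main} has three parts. First, a solution with small flux through a sequence of annuli decays rapidly. Here we use the dilation group, in the tradition of Mourre \cite{Mo} and Froese--Herbst \cite{FH}. Second, a rapidly decaying solution vanishes. In place of the Euclidean Paley--Wiener argument, we solve a Cauchy problem for entire functions on a complexified subgroup by Ovsyannikov's iteration \cite{O}. These two parts already give the bound $CR$. Third, Dixmier's structure theorem for $\UU(\gf)$ provides a bi-invariant operator that localizes a solution in the layers below $\sigma$, and this reduces the flux. We then remove that operator by adapting the classical partial fraction estimate for $P'/P$ from the constant coefficient theory (cf.\ \cite{AH}).

Section~\ref{sec:prelim} contains the preliminaries, Section~\ref{sec:proofs} the proofs, and Section~\ref{sec:concl} some remaining questions.

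\subsection*{Notations}
The letters $C,c$ denote positive constants, independent of $R$, that may change from line to line. We write $a\lesssim b$ for $a\leq Cb$, and $a\asymp b$ if also $b\lesssim a$. Unless indicated otherwise, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(G)$. We put $A_R':=\{1.3R<|g|<1.7R\}$.

\section{Carnot groups}\label{sec:prelim}

Our general references are \cite{FS} for homogeneous groups, \cite{CG} for representation theory and \cite{D} for enveloping algebras.

\subsection{Basic structure and coordinates}
The dilation $\delta_r$ is the automorphism that acts by $r^j$ on $V_j$. It multiplies Haar measure by $r^Q$, where $Q=\sum j\dim V_j$. A homogeneous norm is a continuous function, positive away from the identity $e$, with $|\delta_rg|=r|g|$. Since $d\geq2$, the set $\Omega$ is connected. By scaling and uniform continuity, if $K$ is compact and $0<a'<a<b<b'$, then for large $R$
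\begin{equation}\label{thicken}
K\{aR\leq|g|\leq bR\}K\subset\{a'R<|g|<b'R\}.
\end{equation}

Choose a basis $Y_1,\dots,Y_d$ of $\gf$ with $Y_j\in V_{\omega_j}$ and $\omega_1\geq\dots\geq\omega_d$, ending with $X_{d_1},\dots,X_1$. The spaces $\gf_j=\operatorname{span}(Y_1,\dots,Y_j)$ satisfy $[\gf,\gf_j]\subset\gf_{j-1}$. We use the coordinates
\[
g=\exp(y_1Y_1)\cdots\exp(y_dY_d).
\]
In these coordinates the group law is polynomial, Haar measure is Lebesgue measure, $y_j\circ\delta_r=r^{\omega_j}y_j$, and
\begin{equation}\label{triang}
Y_jy_j=1,\qquad Y_iy_j=0\quad(i<j).
\end{equation}
We give $y_j$ the weight $\omega_j$. Each element of $\gf$ lowers the weighted degree of a polynomial.

Let $\nf=\gf^{(\sigma)}$, $N=\exp\nf$ and $x=(y_j)_{\omega_j<\sigma}$. The functions of $x$ are the functions on $G/N$. They are annihilated by $\nf$, so multiplication by them commutes with $\ZZ$. Put $\langle x\rangle=(1+\sum x_j^2)^{1/2}$, with $\langle x\rangle=1$ if $\sigma=1$. On $A_R$ the remaining coordinates range over a set of measure $O(R^{Q_\sigma})$. Hence H\"older's inequality gives
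\begin{equation}\label{holder}
\|\langle x\rangle^{-d}F\|_{L^2(A'_R)}\lesssim R^{Q_\sigma(\frac12-\frac1p)}\|F\|_{L^p(A'_R)}\qquad(2\leq p\leq\infty).
\end{equation}

The following cutoff is fixed for the rest of the paper.

\begin{lem}\label{cutoff}
There are an integer $M\geq0$ and $\chi\in C_c^\infty(G)$, with $0\leq\chi\leq1$, $\chi=1$ on $\{|g|\leq1.4\}$ and $\chi=0$ on $\{|g|\geq1.6\}$, such that $\chi_R:=\chi\circ\delta_{1/R}$ satisfies
\[
|X_j\chi_R|+|X_j^2\chi_R|\lesssim R^{-\sigma}\langle x\rangle^M\qquad(R\geq1).
\]
\end{lem}

\begin{proof}
For any smooth cutoff the left side is $O(R^{-1})$, which settles the case $\sigma=1$. Let $\sigma\geq2$. Start with a cutoff that passes from $1$ to $0$ in $\{1.45\leq|g|\leq1.55\}$. Replace its argument $x$ by a smooth function of $x$ that vanishes near $0$ and is uniformly close to $x$. The resulting $\chi$ is independent of $x$ for $x$ in an open neighbourhood of $0$. Where $\delta_{1/R}x$ lies outside this neighbourhood we have $\langle x\rangle\gtrsim R$, and the bound $O(R^{-1})$ suffices.

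Elsewhere, write $g=n\,s(x)$ with $n\in N$ and $s(x)=\prod_{\omega_j<\sigma}\exp(y_jY_j)$. Locally $\chi_R$ is a function $F(n)$. Factoring $s(x)\exp(\epsilon X_j)$ in the same way gives
\[
X_jF=\sum_{Y_i\in\nf}P_{ij}(x)\,(Y_iF)(n)
\]
with polynomials $P_{ij}$. Applying $X_j$ again gives a similar sum, with one or two fields $Y_i\in\nf$ in each term. Each such field contributes a factor $R^{-\omega_i}\leq R^{-\sigma}$.
\end{proof}

\subsection{The sub-Laplacian}
The operator $\LL-\la$ is hypoelliptic \cite{H1}, so all solutions are smooth. Let $K$ be the closed unit ball and $a\in\UU(\gf)$. The closed graph theorem and left invariance give
\begin{equation}\label{local}
|au(g)|\leq C_a\int_K|u(gk)|\,dk
\end{equation}
whenever $\LL u=\la u$ near $gK$. By \eqref{thicken} and Minkowski's inequality, the $L^p$ norm of $au$ on a large annulus is then controlled by that of $u$ on any proportionally wider annulus, for $1\leq p\leq\infty$.

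We use Bony's unique continuation theorem for H\"ormander operators with analytic coefficients \cite[\S4]{Bo}: \emph{a solution of $\LL u=\la u$ on a connected open set that vanishes on a nonempty open subset vanishes identically.}

The operators $U_sF=e^{Qs/2}F\circ\delta_{e^s}$ form a unitary group on $L^2(G)$. Let $D=\frac{d}{ds}U_s|_{s=0}$, a differential operator of first order. Then
\begin{equation}\label{dil}
\LL U_s=e^{2s}U_s\LL,\qquad \LL D=D\LL+2\LL.
\end{equation}
The operator $\LL$ is essentially self-adjoint on $C_c^\infty(G)$, and its heat kernel $h_t$ is a Schwartz function. If $\LL$ had one positive eigenvalue on $L^2(G)$, then by \eqref{dil} every positive number would be an eigenvalue. Since $L^2(G)$ is separable, we obtain
\begin{equation}\label{noeig}
F\in L^2(G),\quad \LL F=\la F\text{ on }G\quad\Longrightarrow\quad F=0.
\end{equation}

\subsection{Fourier analysis and bi-invariant operators}\label{sec:fourier}
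Let $\pi_\ell$ be the irreducible unitary representation attached to $\ell\in\gf^*$, and put $\ell_j=\ell(Y_j)$. We need the following standard facts; see \cite[\S\S3.1, 4.2, 4.3, 4.6]{CG}.

\begin{enumerate}[(F1)]
\item There are a set $\mathcal T\subset\{1,\dots,d\}$ and a nonempty Zariski open subset $\Lambda$ of $\operatorname{span}\{Y_j^*:j\in\mathcal T\}$ such that the coadjoint orbit of a generic $\ell$ meets $\Lambda$ in exactly one point $\tau(\ell)$. For $j\in\mathcal T$, the coordinate $\tau_j(\ell)$ is a quotient of invariant polynomials, and $\tau_j(\ell)-\ell_j$ depends only on $\ell_1,\dots,\ell_{j-1}$.

\item The Plancherel measure on $\Lambda$ is $d\nu=c|\Pf(\tau)|\,d\tau$, where $\Pf$ is a polynomial with no zeros in $\Lambda$. For a Schwartz function $F$, the operator $\pi_\tau(F)$ is of trace class and $F(e)=\int\tr\pi_\tau(F)\,d\nu$. The trace is continuous on $\Lambda$. This follows by dominated convergence in Kirillov's character formula, when the orbit is parametrized by the coordinates $\ell_j$, $j\notin\mathcal T$.

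\item Symmetrization is a bijection from the invariant polynomials on $\gf^*$ onto $\ZZ$. If $z$ corresponds to $P$, then $z$ acts in $\pi_\ell$ by the scalar $\hat z(\ell)=P(i\ell)$.
\end{enumerate}

At generic $\ell$ the differentials of the $\tau_j$ span $\gf_\ell$, the conormal space of the orbit. This gives the second description of $\sigma$ in the introduction. By (F1) and (F3), the index $r:=\max\mathcal T$ is the least one with $\ZZ\subset\UU(\gf_r)$. Therefore
\begin{equation}\label{wr}
\omega_r=\sigma.
\end{equation}

We identify a Borel function on $\Lambda$ with the corresponding Fourier multiplier on $L^2(G)$. A formally symmetric $z\in\ZZ$ is essentially self-adjoint on $C_c^\infty(G)$ (see \cite{NS}), and its closure is $\hat z$.

Fix an index $j$, write $y=y_j$, and let $M_\xi$ be multiplication by $e^{i\xi y}$ for $\xi\in\R$. For $z\in\ZZ\cap\UU(\gf_j)$ put $z(\xi)=M_{-\xi}zM_\xi$. By \eqref{triang}, this is the image of $z$ under the automorphism of $\UU(\gf_j)$ that fixes $\gf_{j-1}$ and sends $Y_j$ to $Y_j+i\xi$. This automorphism commutes with $\operatorname{ad}\gf$, because $[\gf,\gf_j]\subset\gf_{j-1}$. Under symmetrization it corresponds to a translation. Thus
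\begin{equation}\label{shift}
z(\xi)\in\ZZ\cap\UU(\gf_j),\qquad \widehat{z(\xi)}(\ell)=\hat z(\ell+\xi Y_j^*).
\end{equation}
The unitary $M_\xi$ preserves $C_c^\infty(G)$. Splitting into symmetric and skew parts and taking closures, we obtain
\begin{equation}\label{cov}
M_{-\xi}\,\Phi(\hat z_1,\dots,\hat z_k)\,M_\xi=\Phi\big(\widehat{z_1(\xi)},\dots,\widehat{z_k(\xi)}\big)
\end{equation}
for every Borel function $\Phi$ and all $z_1,\dots,z_k\in\ZZ\cap\UU(\gf_j)$.

For $F\in L^2(G)$, let $F^\sharp(y)$ be the $L^2$ norm of $F$ in the coordinates other than $y$. Then
\begin{equation}\label{profile}
\langle M_\xi F,F\rangle=\int_\R e^{i\xi y}F^\sharp(y)^2\,dy.
\end{equation}

Finally, we need Dixmier's theorem \cite[\S\S4.6, 4.7]{D}.

\begin{thm}[Dixmier]\label{dixmier}
Let $\gf$ be nilpotent, and let $\mathbb K$ be the field of fractions of $\ZZ$. Then $\UU(\gf)\otimes_\ZZ\mathbb K$ is a Weyl algebra over $\mathbb K$. In particular it is simple, and all its $\mathbb K$-linear derivations are inner.
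\end{thm}

\section{Proofs of main results}\label{sec:proofs}

The basic step is a uniqueness statement for solutions with small flux. Note that
\begin{equation}\label{comm}
[\LL,\chi_R]w=(\LL\chi_R)w-2\sum_j(X_j\chi_R)X_jw
\end{equation}
is supported in $\{1.4R\leq|g|\leq1.6R\}$.

\begin{prop}\label{flux}
Let $w$ be a solution of \eqref{helm}, and put
\[
\varepsilon_R:=\|w\|_{L^2(A_R')}\,\big\|[\LL,\chi_R]w\big\|.
\]
If $\liminf_{R\to\infty}\varepsilon_R=0$, then $w=0$ in $\Omega$.
\end{prop}

\begin{proof}
Choose $v\in C^\infty(G)$ equal to $w$ outside a compact set, and put $f=(\LL-\la)v\in C_c^\infty(G)$.

\medskip\noindent
\emph{Step 1: $D^kv\in L^2(G)$ for all $k\geq0$.}
Let $v_R=\chi_Rv$ and $f_R=[\LL,\chi_R]v$. For large $R$ we have $(\LL-\la)v_R=f+f_R$. Put $\psi_R(s)=\langle U_sv_R,v_R\rangle$. The symmetry of $\LL$ and \eqref{dil} give
\[
\la(e^{2s}-1)\psi_R(s)=\langle U_sv_R,f+f_R\rangle-e^{2s}\langle U_s(f+f_R),v_R\rangle .
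\]
Hence, with smooth functions $b_1,b_2$ that do not depend on $R$,
\begin{equation}\label{virial}
s\,\psi_R(s)=b_1(s)\langle U_sv_R,f+f_R\rangle+b_2(s)\langle U_s(f+f_R),v_R\rangle .
\end{equation}

Fix a real even $\eta\in C_c^\infty(-\frac1{40},\frac1{40})$ equal to $1$ near $0$. For $a\in\R$ set
\[
T_a=\int\eta(s)e^{-ias}U_s\,ds,\qquad
e_R(a)=\|T_av_R\|^2=\int(\eta*\eta)(s)\,e^{-ias}\psi_R(s)\,ds.
\]
The function $e_R$ is Schwartz, and $e_R'$ is the Fourier transform of $-i(\eta*\eta)(s)\,s\psi_R(s)$. Insert \eqref{virial} and write $e_R'=\beta+\beta_R$, where $\beta$ collects the terms with $f$ and $\beta_R$ those with $f_R$.

Only $|s|\leq\frac1{20}$ occurs. In the terms with $f$ we may therefore replace $v_R$ by $v$ for large $R$. So $\beta$ is a Schwartz function independent of $R$. In the terms with $f_R$ we may replace $v_R$ by $\mathbf 1_{A_R'}v_R$. By the spectral theorem, $s\mapsto\langle U_sF_1,F_2\rangle$ is the Fourier transform of a measure of total variation at most $\|F_1\|\|F_2\|$. Thus $\beta_R$ is a sum of two convolutions of fixed Schwartz functions with measures of total variation at most $\varepsilon_R$. It follows that $\|\beta_R\|_{L^1(\R)}\lesssim\varepsilon_R$.

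Since $e_R$ vanishes at both ends of the line,
\[
\|T_av_R\|^2\leq\min\Big(\int_{-\infty}^a|\beta|,\ \int_a^\infty|\beta|\Big)+C\varepsilon_R .
\]
The function $T_av$ is defined pointwise, and $T_av_R\to T_av$ pointwise. Fatou's lemma now shows that $\|T_av\|$ is finite and decreases rapidly in $a$. Plancherel's theorem in $s$, applied at each point of $G$, yields
\[
\int_\R\big\|\partial_s^k(\eta(s)U_sv)\big\|^2ds=\frac1{2\pi}\int_\R a^{2k}\|T_av\|^2\,da<\infty.
\]
For $s$ near $0$ the integrand on the left equals $\|D^kv\|^2$. This proves the claim.

\medskip\noindent
\emph{Step 2: $v$ is a Schwartz function.}
Suppose that $\|v\|_{L^2(A_R)}=O(R^{-\alpha})$ for some $\alpha\geq0$. By Step 1 this holds for $\alpha=0$. In homogeneous polar coordinates,
\[
\|D^kv\|_{L^2(A_R)}^2=\int_{|\theta|=1}\int_{\log R}^{\log 2R}|\partial_s^kU_sv(\theta)|^2\,ds\,d\theta.
\]
The interpolation inequality for derivatives on an interval of length $\log2$ therefore gives
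\[
\|Dv\|_{L^2(A_R)}\leq C_k\|v\|_{L^2(A_R)}^{1-1/k}\big(\|v\|+\|D^kv\|\big)^{1/k}.
\]
Taking $k\geq\max(2,2\alpha)$, we get $\|Dv\|_{L^2(A_R)}=O(R^{-\alpha+1/2})$.

Let $0\leq\zeta\in C_c^\infty(\{\frac12<|g|<4\})$ equal $1$ on $A_1$, and put $\zeta_R=\zeta\circ\delta_{1/R}$. By \eqref{local}, $\|[\LL,\zeta_R]v\|=O(R^{-1-\alpha})$. Outside $\supp f$, \eqref{dil} gives $(\LL-\la)Dv=2\la v$. Hence, for large $R$,
\[
2\la\int\zeta_R|v|^2=\langle Dv,[\LL,\zeta_R]v\rangle=O(R^{-2\alpha-1/2}).
\]
We may thus replace $\alpha$ by $\alpha+\frac14$, and so every $\alpha$ is allowed. By \eqref{local}, all left-invariant derivatives of $v$ decrease rapidly.

\medskip\noindent
\emph{Step 3: a Cauchy problem for entire functions.}
Let $H=\exp\gf_{d-1}$, and write $g=h\exp(yX_1)$ with $h\in H$ and $y=y_d$. Then
\[
\la-\LL=\partial_y^2+B(y),\qquad B(y)=\la+\sum_{j\geq2}\big(e^{y\operatorname{ad}X_1}X_j\big)^2,
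\]
where the fields in the sum are left-invariant on $H$ and depend polynomially on $y$. Fix $T$ with $\supp f\subset\{|y|<T-1\}$.

The complexification $H_\C$ is $\C^{d-1}$ with the same polynomial group law. Give it a left-invariant Hermitian metric, and let $\mathcal B_\varrho$ be the compact ball of radius $\varrho$ about $e$. Cauchy's inequality on the complex lines $\zeta\mapsto h\exp(\zeta Y)$ shows that every entire $F$ satisfies
\begin{equation}\label{cauchy}
|B(y)F(h)|\leq(\la+C_T\epsilon^{-2})\sup_{h\mathcal B_\epsilon}|F|\qquad(|y|\leq T).
\end{equation}
The point is that one constant $C_T$ serves for all $h\in H_\C$ and all $\epsilon>0$.

Let $F(h,y)$ be continuous on $H_\C\times[-T,T]$ and entire in $h$. Put
\[
IF(h,y)=\int_{-T}^y(y-y')F(h,y')\,dy',\qquad \mathcal SF=\sum_{n\geq0}(-IB)^nIF.
\]
Using \eqref{cauchy} $n$ times with $\epsilon=\varrho/n$, we bound the $n$-th term at $(h,y)$ by
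\[
\frac{(2T)^{2n+2}}{(2n+2)!}\Big(\la+\frac{C_Tn^2}{\varrho^2}\Big)^n\sup_{h\mathcal B_\varrho\times[-T,T]}|F|.
\]
Since $(2n)!\geq(2n/e)^{2n}$, these bounds are summable when $\varrho^2>C_Te^2T^2$. Fix such a $\varrho$. Then $W=\mathcal SF$ is entire in $h$, solves $\partial_y^2W+BW=F$ with zero Cauchy data at $y=-T$, and satisfies
\begin{equation}\label{CK}
|\mathcal SF(h,y)|\leq C\sup_{h\mathcal B_\varrho\times[-T,T]}|F|.
\end{equation}

\medskip\noindent
\emph{Step 4: $v$ vanishes for $|y|\geq T$.}
In this step $*$ denotes convolution on $H$:
\[
(\phi*F)(h,y)=\int_H\phi(hk^{-1})F(k,y)\,dk.
\]
This is a superposition of left translations, so it commutes with $\LL$. If $\phi$ is entire on $H_\C$, then $\phi*f$ is entire in $h$, and we define $v_\phi=-\mathcal S(\phi*f)$. We claim that
\begin{equation}\label{claim}
v_\phi(h,y)=0\qquad(T-1\leq|y|\leq T).
\end{equation}

Suppose first that $\phi$ lies in the finite-dimensional space $\mathcal P_n$ of polynomials of weighted degree at most $n$. By Step 2, $W=\phi*v$ is a smooth $\mathcal P_n$-valued function of $y$ that tends to zero as $y\to\pm\infty$. It solves $W''+BW=-\phi*f$, whose right side vanishes on the two half-lines $|y|\geq T-1$. Suppose that $W$ is not identically zero on one of them. Since $B-\la$ lowers the weighted degree, the highest homogeneous component of $W$ that is present there solves $W''+\la W=0$. It cannot then tend to zero. Thus $W=0$ on both half-lines. Uniqueness for linear ordinary differential equations in $\mathcal P_n$ gives $W=v_\phi$, which proves \eqref{claim} for polynomials. Every entire function is a locally uniform limit of polynomials, so the general case follows from \eqref{CK}.

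By \eqref{claim}, the extension of $v_\phi$ by zero solves $(\LL-\la)v_\phi=\phi*f$ on $G$. Now take
\[
\phi=e^{-nq},\qquad q(h)=\sum_{j<d}y_j^{\,b/\omega_j},\qquad b=2(\kappa!),\quad n\geq1.
\]
On $H$ we have $q(h)\asymp|h|^b$. The polynomial $q(hk)$ is jointly homogeneous of weighted degree $b$. Hence
\[
q(hk)=q(h)+O\big((1+|h|)^{b-1}\big)
\]
for $h\in H$ and $k$ in any compact subset of $H_\C$. With \eqref{CK}, this shows that $v_\phi\in L^2(G)$. The function $\phi*v$ also lies in $L^2(G)$ and solves the same equation. By \eqref{noeig} the two agree, so $\phi*v=0$ for $|y|\geq T$.

After normalization, the functions $e^{-nq}$ form an approximate identity on $H$ as $n\to\infty$. Therefore $v=0$ for $|y|\geq T$. So $w$ vanishes on an open subset of $\Omega$, and Bony's theorem completes the proof.
\end{proof}

By \eqref{local} and \eqref{comm}, $\varepsilon_R\lesssim R^{-1}\|w\|^2_{L^2(A_R)}$. So Proposition~\ref{flux} already gives Rellich's linear bound. To reach $R^\sigma$ we must absorb the weight $\langle x\rangle^M$ in Lemma~\ref{cutoff}. Let $\cA$ be the algebra of differential operators spanned by the products $a\tilde b$, with $a$ left-invariant and $\tilde b$ right-invariant.

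\begin{lem}\label{weights}
For every polynomial $P(x)$ there is $0\neq z\in\ZZ$ such that the composition $zP$ belongs to $\cA$.
\end{lem}

On $\mathbb H^n$, with central variable $t$, this reflects the fact that $x_j\partial_t$ is the difference of a left-invariant and a right-invariant vector field.

\begin{proof}
Let $\mathcal M$ be the algebra generated by $\cA$ and the polynomials in $x$. It consists of differential operators with polynomial coefficients, so it has no zero divisors. By the definition of $\sigma$, the algebra $\ZZ$ is central in $\mathcal M$. Inverting the nonzero elements of $\ZZ$ in $\UU(\gf)\subset\cA\subset\mathcal M$, we get algebras $\UU_{\mathbb K}\subset\cA_{\mathbb K}\subset\mathcal M_{\mathbb K}$, and $\mathcal M$ embeds in $\mathcal M_{\mathbb K}$. We prove that $P\in\cA_{\mathbb K}$ by induction on its weighted degree. This is clear for constants.

For $X\in\gf$, the commutator $[X,P]$ is a polynomial in $x$ of lower weighted degree. So $a\mapsto[a,P]$ is a $\mathbb K$-linear derivation from $\UU_{\mathbb K}$ into the bimodule $\cA_{\mathbb K}$. This bimodule is the sum of the sub-bimodules $\UU_{\mathbb K}\tilde b$, $\tilde b\neq0$. Each of these is isomorphic to $\UU_{\mathbb K}$, because $\tilde b$ commutes with left-invariant operators, and each is simple by Theorem~\ref{dixmier}. Hence $\cA_{\mathbb K}$ is a direct sum of copies of $\UU_{\mathbb K}$.

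Since $\UU_{\mathbb K}$ is finitely generated, our derivation has only finitely many nonzero components. Each is inner by Theorem~\ref{dixmier}. So there is $c\in\cA_{\mathbb K}$ such that $P-c$ commutes with $\gf$. Choose $0\neq z\in\ZZ$ with $zc\in\cA$. The differential operator $zP-zc$ commutes with all left-invariant vector fields, and is therefore right-invariant. Thus $zP\in\cA$.
\end{proof}

The next lemma will allow us to remove the operator $z$ again. We use the notation of Section~\ref{sec:fourier}.

\begin{lem}\label{division}
Let $z\in\ZZ$ be nonconstant, let $j$ be the least index with $z\in\UU(\gf_j)$, and let $y=y_j$. Write $z(\xi)=\sum_{k=0}^nc_k\xi^k$ with $c_n\neq0$. Then $c_1$ is a nonzero element of $\ZZ$ of lower order than $z$, and
\begin{equation}\label{div}
|\langle c_1F,\Psi\rangle|\leq n\,\|(zF)^\sharp\|_{L^1(\R)}\|\Psi^\sharp\|_{L^1(\R)}\qquad(F,\Psi\in C_c^\infty(G)).
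\end{equation}
\end{lem}

\begin{proof}
By \eqref{shift}, all $c_k$ lie in $\ZZ\cap\UU(\gf_j)$. Write $z=\sum a_kY_j^k$ with $a_k\in\UU(\gf_{j-1})$. Then $c_1=i\sum ka_kY_j^{k-1}$, and the first assertion follows from the Poincar\'e--Birkhoff--Witt theorem.

For almost every $\tau$, both $\hat c_0(\tau)=\hat z(\tau)$ and $\hat c_n(\tau)$ are nonzero. Let $\rho_1,\dots,\rho_n$ be the roots of $\sum\hat c_k(\tau)\xi^k$, ordered lexicographically by real and imaginary part. They are nonzero Borel functions of the coefficients. Conjugation by $M_\xi$ turns the polynomial $z(\cdot)$ into $z(\cdot+\xi)$, so \eqref{cov} gives
\begin{equation}\label{roots}
M_{-\xi}\,\rho_l\,M_\xi=\rho_l-\xi.
\end{equation}
Put $F_l=\hat c_n\prod_{k\neq l}(-\rho_k)F$. Landau's inequality $|\hat c_n|\prod_k\max(1,|\rho_k|)\leq\sum_k|\hat c_k|$ shows that $F_l\in L^2(G)$. Moreover,
\[
c_1F=\sum_lF_l,\qquad \rho_lF_l=-zF.
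\]

Fix $l$, and write $\rho_l=\alpha+i\beta$ with real multipliers $\alpha,\beta$. Let $F_0\in L^2(G)$. By \eqref{roots}, $M_\xi e^{is\alpha}=e^{is\xi}e^{is\alpha}M_\xi$. Hence \eqref{profile} gives
\[
(e^{is\alpha}F_0)^\sharp(y)=F_0^\sharp(y-s).
\]
Also by \eqref{roots}, bounded functions of $\beta$ commute with all $M_\xi$, and so with all bounded functions of $y$. Therefore $(\Phi(\beta)F_0)^\sharp\leq F_0^\sharp$ almost everywhere whenever $|\Phi|\leq1$.

For $\epsilon>0$, let $\rho^\epsilon$ equal $\rho_l+i\epsilon$ where $\beta\geq0$, and $\rho_l-i\epsilon$ where $\beta<0$. Then
\[
\frac1{\rho^\epsilon}=-i\int_0^\infty e^{is\alpha}e^{-s(\beta+\epsilon)}\mathbf 1_{\beta\geq0}\,ds+i\int_{-\infty}^0e^{is\alpha}e^{-s(\beta-\epsilon)}\mathbf 1_{\beta<0}\,ds.
\]
The two observations above imply
\[
\big|\langle(\rho^\epsilon)^{-1}zF,\Psi\rangle\big|\leq\int_\R\int_\R(zF)^\sharp(y-s)\,\Psi^\sharp(y)\,dy\,ds=\|(zF)^\sharp\|_{L^1}\|\Psi^\sharp\|_{L^1}.
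\]
Since $|\rho_l/\rho^\epsilon|\leq1$, dominated convergence gives $(\rho^\epsilon)^{-1}zF\to-F_l$ in $L^2(G)$ as $\epsilon\to0$. Summing over $l$ proves \eqref{div}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that \eqref{main-p} fails. Then
\[
R^{Q_\sigma(\frac12-\frac1p)}\|u\|_{L^p(A_R)}=o(R^{\sigma/2})
\]
along a sequence $R\to\infty$. All limits below are taken along this sequence.

Let $\phi\in C_c^\infty(G)$ be supported in the unit ball, and put
\[
u_\phi(g)=\int_G\phi(k)u(k^{-1}g)\,dk.
\]
This function solves the equation in a domain $\Omega'=\{|g|>R_0'\}\subset\Omega$ that does not depend on $\phi$. If $a$ is left-invariant and $\tilde b$ is right-invariant, then $a\tilde b\,u_\phi=(au)_{\tilde b\phi}$. So \eqref{thicken} and \eqref{local} give $\|cu_\phi\|_{L^p(A_R')}\lesssim\|u\|_{L^p(A_R)}$ for every $c\in\cA$. By \eqref{holder},
\begin{equation}\label{small}
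\|\langle x\rangle^{-d}\,cu_\phi\|_{L^2(A_R')}=o(R^{\sigma/2})\qquad(c\in\cA).
\end{equation}

Taking a product of the operators given by Lemma~\ref{weights}, choose $0\neq z\in\ZZ$ such that $zx^\gamma\in\cA$ for all multi-indices with $|\gamma|\leq M+d$. If $\sigma=1$, take $z=1$. The function $w=zu_\phi$ solves the equation in $\Omega'$. Since $z$ commutes with $x^\gamma$ and with $X_j$, we may apply \eqref{small} with $c=zx^\gamma$ and $c=zx^\gamma X_j$ to obtain
\[
\|\langle x\rangle^Mw\|_{L^2(A_R')}+\sum_j\|\langle x\rangle^MX_jw\|_{L^2(A_R')}=o(R^{\sigma/2}).
\]
Lemma~\ref{cutoff} and \eqref{comm} now show that
\[
\|w\|_{L^2(A_R')}\big\|[\LL,\chi_R]w\big\|=o(R^{\sigma/2})\cdot R^{-\sigma}\cdot o(R^{\sigma/2})\longrightarrow0.
\]
By Proposition~\ref{flux}, $zu_\phi=0$ in $\Omega'$. If $\sigma=1$, this says that $u_\phi=0$ in $\Omega'$.

Let $\sigma\geq2$. Fix $R_2$ so large that the open set $\{\langle x\rangle>R_2\}$ lies in $\Omega'$. Let $\psi$ be a smooth compactly supported function of $x$ with support in $\{\langle x\rangle>R_2\}$. Then $F=\psi(x)u_\phi$ is smooth on $G$, and $zF=0$ on $G$. By \eqref{small},
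\begin{equation}\label{smallF}
\|aF\|_{L^2(A_R')}=o(R^{\sigma/2})\qquad(a\in\UU(\nf)).
\end{equation}

We claim that $F=0$. If not, choose a nonzero $z_0\in\ZZ$ of least order with $z_0F=0$. It is nonconstant. Let $j$ and $c_1$ be as in Lemma~\ref{division} for $z_0$, and note that $\gf_j\subset\nf$ and $\omega_j\geq\sigma$. By Leibniz' rule, $z_0(\chi_RF)$ is a finite sum of terms $(a'\chi_R)(aF)$, where $a\in\UU(\gf_j)$ and $a'$ is a nonconstant monomial in $Y_1,\dots,Y_j$. Each $a'\chi_R$ is $O(R^{-\omega_j})$ and is supported in $A_R'$, where $|y_j|\lesssim R^{\omega_j}$. The Cauchy--Schwarz inequality and \eqref{smallF} give
\[
\big\|(z_0(\chi_RF))^\sharp\big\|_{L^1(\R)}\lesssim R^{\omega_j/2}\,R^{-\omega_j}\,o(R^{\sigma/2})\longrightarrow0.
\]
Applying \eqref{div} to $\chi_RF$, we find $\langle c_1F,\Psi\rangle=0$ for every $\Psi\in C_c^\infty(G)$. Thus $c_1F=0$, contrary to the choice of $z_0$. This proves the claim, and so $u_\phi=0$ on $\{\langle x\rangle>R_2\}$.

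In both cases $u_\phi$ vanishes on a nonempty open set that does not depend on $\phi$. Letting $\phi$ run through an approximate identity, we see that $u$ vanishes there. Bony's theorem gives $u=0$ in $\Omega$, a contradiction.
\end{proof}

We turn to optimality. The idea is to superpose ground states of the operators $d\pi_\tau(\LL)$ over a graph in $\Lambda$ on which the lowest eigenvalue is constant. No regularity of this graph is needed.

\begin{proof}[Proof of Theorem~\ref{sharp}]
(1) By (F2), the operator $\pi_\tau(h_t)=e^{-t\,d\pi_\tau(\LL)}$ is of trace class, and its trace $\Theta_t(\tau)$ is continuous on $\Lambda$. Let $E(\tau)\geq0$ be the lowest eigenvalue of $d\pi_\tau(\LL)$. For $n\geq1$,
\[
e^{-E}\leq\Theta_n^{1/n}\leq(e^{-E})^{1-1/n}\,\Theta_1^{1/n}.
\]
So $\Theta_n^{1/n}\to e^{-E}$ locally uniformly, and $E$ is continuous. Furthermore,
\begin{equation}\label{trace}
\int_\Lambda e^{-E}\,d\nu\leq\int_\Lambda\Theta_1\,d\nu=h_1(e)<\infty.
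\end{equation}

Let $r=\max\mathcal T$, and write $\tau=(\tau',\tau_r)$. A line $\tau'=\text{const}$ that meets $\Lambda$ lies in $\Lambda$ up to finitely many points, and $\Pf$ is a nonzero polynomial on it. If $E$ were locally constant on all these lines, the first integral in \eqref{trace} would diverge. Hence $\Lambda$ contains a segment $\{\tau_0'\}\times[a,b]$ at whose ends $E$ takes different values. Choose $\la_0>0$ strictly between them.

Let $\mathcal B$ be a small closed ball about $\tau_0'$ (a point if $\mathcal T=\{r\}$). By continuity, $\mathcal B\times[a,b]\subset\Lambda$, and
\[
\gamma(\tau'):=\min\{t\in[a,b]:E(\tau',t)=\la_0\}
\]
is defined for all $\tau'\in\mathcal B$. It is lower semicontinuous, hence Borel. For small $\epsilon>0$, the sets
\[
S_\epsilon=\{\tau:\tau'\in\mathcal B,\ |\tau_r-\gamma(\tau')|<\epsilon\}
\]
lie in a fixed compact subset of $\Lambda$. Thus $\nu(S_\epsilon)\geq c\epsilon$, and $\sup_{S_\epsilon}|E-\la_0|\to0$ as $\epsilon\to0$.

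Let $\Pi_\tau=\lim_n\pi_\tau(h_n)/\Theta_n(\tau)$. This is the projection onto the lowest eigenspace divided by its rank, and it is measurable in $\tau$. The function $\varphi_\tau(g)=\tr(\pi_\tau(g)\Pi_\tau)$ satisfies
\[
|\varphi_\tau|\leq\varphi_\tau(e)=1,\qquad\LL\varphi_\tau=E(\tau)\varphi_\tau,\qquad|X_j\varphi_\tau|\leq E(\tau)^{1/2}.
\]
Put
\[
u_\epsilon=\frac1{\nu(S_\epsilon)}\int_{S_\epsilon}\varphi_\tau\,d\nu(\tau).
\]
These functions are uniformly bounded, and uniformly Lipschitz for the Carnot--Carath\'eodory distance. Along a sequence $\epsilon\to0$ they converge locally uniformly to a function $u$ with $u(e)=1$ and $\LL u=\la_0u$.

By Plancherel's theorem, $\|u_\epsilon\|^2\leq\nu(S_\epsilon)^{-1}\leq C/\epsilon$, and the multiplier $\mathbf 1_{S_\epsilon}$ fixes $u_\epsilon$. Now take $y=y_r$. Recall that $\ZZ\subset\UU(\gf_r)$, and that each $\tau_j$ is a quotient of two functions $\hat z$. So \eqref{shift} and \eqref{cov} give
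\[
M_{-\xi}\mathbf 1_{S_\epsilon}M_\xi=\mathbf 1_{S_\epsilon-\xi Y_r^*}.
\]
For $|\xi|\geq2\epsilon$ the sets $S_\epsilon$ and $S_\epsilon-\xi Y_r^*$ are disjoint, so $\langle M_\xi u_\epsilon,u_\epsilon\rangle=0$. Fourier inversion in \eqref{profile} yields
\[
u_\epsilon^\sharp(y)^2\leq\frac{4\epsilon}{2\pi}\|u_\epsilon\|^2\leq C
\]
for almost every $y$. By \eqref{wr}, $|y|\lesssim R^\sigma$ on $\{|g|<R\}$. Hence $\int_{|g|<R}|u_\epsilon|^2\leq CR^\sigma$ uniformly in $\epsilon$, and the same bound holds for $u$. A dilation changes $\la_0$ into $\la$.

\medskip
(2) Here $\gf_\ell=V_2$ for generic $\ell$, so $\sigma=2$ and $Q_\sigma=2m$. Use exponential coordinates $(x,t)\in V_1\times V_2$, and write $|x|,|t|$ for Euclidean norms. On functions $e^{i\mu\cdot t}F(x)$, the operator $\LL$ acts as
\[
-\Delta_x-i(J_\mu x)\cdot\nabla_x+\tfrac14|J_\mu x|^2.
\]
For $\mu\neq0$, the matrix $P_\mu=(-J_\mu^2)^{1/2}$ is positive definite and smooth in $\mu$, and $P_\mu J_\mu$ is skew. It follows that $e^{i\mu\cdot t-\frac14x\cdot P_\mu x}$ is an eigenfunction with eigenvalue $\frac12\tr P_\mu$.

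The set $\Sigma=\{\mu:\tr P_\mu=2\la\}$ is a smooth compact hypersurface. If $m\geq2$, its Gaussian curvature is nonzero at a point farthest from the origin. Let $\varsigma$ be a probability measure on $\Sigma$ with smooth density supported near that point. If $m=1$, let $\varsigma$ be a unit point mass on $\Sigma$. Then
\[
u(x,t)=\int_\Sigma e^{i\mu\cdot t-\frac14x\cdot P_\mu x}\,d\varsigma(\mu)
\]
is a solution with $u(e)=1$. Stationary phase gives
\[
|u(x,t)|\lesssim e^{-c|x|^2}(1+|t|)^{-(m-1)/2}.
\]
On $A_R$ we have either $|x|\gtrsim R$ or $|t|\asymp R^2$, and the stated bound follows. This estimate also shows that $u\in L^p(G)$ for $p>2m/(m-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Choose $R_0$ with $\Omega\subset\mathcal D$. By Bony's theorem it suffices to show that $u=0$ in $\Omega$. For $2\leq p\leq p_*$ the exponent in \eqref{main-p} is nonnegative. In case (1) with $p\geq2$, and in case (2) with $p=\infty$, we have $\|u\|_{L^p(A_R)}\to0$. So $u=0$ by Theorem~\ref{main}.

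Let $0<p<2$. It is enough to show that $u$ is bounded near infinity, since then $\|u\|_{L^2(A_R)}\to0$. For $p\geq1$ this follows from \eqref{local}. For $p<1$, consider $F(g,t)=e^{\sqrt\la\,t}u(g)$, which is annihilated by the sub-Laplacian $\LL-\partial_t^2$ of the Carnot group $G\times\R$. By \eqref{local} on that group and scaling, the value of $|F|$ at the centre of any ball in its domain is at most a constant times the mean of $|F|$ over the ball. The standard iteration \cite[Chapter~4]{HL} replaces the $L^1$ mean by the $L^p$ mean. So $u$ is again bounded near infinity.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Steps 3 and 4 in the proof of Proposition~\ref{flux} remain valid for $\la=0$, since a harmonic function in $L^2(G)$ is zero. Thus, on any Carnot group, a solution of $\LL u=0$ in $\Omega$ that decays faster than every power of $|g|$ vanishes identically.

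The following questions remain.
\begin{enumerate}[(1)]
\item What is the exact range of $L^p$ uniqueness on a general Carnot group? Theorem~\ref{unique} gives $p\leq p_*$. The proof of Theorem~\ref{sharp}(2) suggests that the full answer involves the curvature of the level sets of the eigenvalues of $d\pi_\tau(\LL)$.
\item Does Rellich's theorem hold for every left-invariant Laplacian on a simply connected nilpotent Lie group? Our proof of rapid decay uses the exact homogeneity \eqref{dil}, for which a substitute would be needed.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{A} S. Agmon, \emph{Lower bounds for solutions of Schr\"odinger equations}, J. Analyse Math. 23 (1970), 1--25.

\bibitem{AH} S. Agmon and L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. 30 (1976), 1--38.

\bibitem{Ba} H. Bahouri, \emph{Non prolongement unique des solutions d'op\'erateurs ``somme de carr\'es''}, Ann. Inst. Fourier 36 (1986), no.~4, 137--155.

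\bibitem{BG1} A. Banerjee and N. Garofalo, \emph{An observation on eigenfunctions of the Laplacian}, arXiv:2311.05905.

\bibitem{BG2} A. Banerjee and N. Garofalo, \emph{A Rellich type estimate for a subelliptic Helmholtz equation with mixed homogeneities}, arXiv:2311.11559.

\bibitem{Bo} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969), no.~1, 277--304.

\bibitem{CC} V. Casarino and P. Ciatti, \emph{A restriction theorem for M\'etivier groups}, Adv. Math. 245 (2013), 52--77.

\bibitem{CG} L. Corwin and F. P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge Univ. Press, 1990.

\bibitem{D} J. Dixmier, \emph{Enveloping algebras}, Grad. Stud. Math. 11, Amer. Math. Soc., 1996.

\bibitem{FMRS1} L. Fanelli, H. Mizutani, L. Roncal and N. M. Schiavone, \emph{Non-existence of radial eigenfunctions for the perturbed Heisenberg sublaplacian}, arXiv:2310.18050.

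\bibitem{FMRS2} L. Fanelli, H. Mizutani, L. Roncal and N. M. Schiavone, \emph{Uniform resolvent estimates, smoothing effects and spectral stability for the Heisenberg sublaplacian}, arXiv:2409.11943.

\bibitem{FS} G. B. Folland and E. M. Stein, \emph{Hardy spaces on homogeneous groups}, Princeton Univ. Press, 1982.

\bibitem{FH} R. Froese and I. Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. 87 (1982), 429--447.

\bibitem{G} P. Ganguly, \emph{On Rellich-type asymptotics for eigenfunctions on rank one symmetric spaces of noncompact type}, arXiv:2511.12561.

\bibitem{GS} N. Garofalo and Z. Shen, \emph{Absence of positive eigenvalues for a class of subelliptic operators}, Math. Ann. 304 (1996), 701--715.

\bibitem{HL} Q. Han and F. Lin, \emph{Elliptic partial differential equations}, Courant Lecture Notes 1, 2nd ed., Amer. Math. Soc., 2011.

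\bibitem{H1} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967), 147--171.

\bibitem{H2} L. H\"ormander, \emph{Lower bounds at infinity for solutions of differential equations with constant coefficients}, Israel J. Math. 16 (1973), 103--116.

\bibitem{Kato} T. Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. 12 (1959), 403--425.

\bibitem{Ma} M. M\u antoiu, \emph{Spectral analysis for perturbed operators on Carnot groups}, Arch. Math. 109 (2017), 167--177.

\bibitem{Mo} E. Mourre, \emph{Absence of singular continuous spectrum for certain self-adjoint operators}, Comm. Math. Phys. 78 (1981), 391--408.

\bibitem{Mu} D. M\"uller, \emph{A restriction theorem for the Heisenberg group}, Ann. of Math. 131 (1990), 567--587.

\bibitem{NS} E. Nelson and W. F. Stinespring, \emph{Representation of elliptic operators in an enveloping algebra}, Amer. J. Math. 81 (1959), 547--560.

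\bibitem{O} L. V. Ovsyannikov, \emph{A singular operator in a scale of Banach spaces}, Dokl. Akad. Nauk SSSR 163 (1965), 819--822.

\bibitem{Rel} F. Rellich, \emph{\"Uber das asymptotische Verhalten der L\"osungen von $\Delta u+\lambda u=0$ in unendlichen Gebieten}, Jber. Deutsch. Math.-Verein. 53 (1943), 57--65.

\bibitem{S} B. Simon, \emph{On positive eigenvalues of one-body Schr\"odinger operators}, Comm. Pure Appl. Math. 22 (1969), 531--538.

\bibitem{T} F. Tr\`eves, \emph{Differential polynomials and decay at infinity}, Bull. Amer. Math. Soc. 66 (1960), 184--186.

\end{thebibliography}

\end{document}
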